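\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,tikz-cd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Av}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}

\title{Absolutely summing surjections from spaces of smooth functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We answer two questions of Pe{\l}czy\'nski about the space $C^1(\T^2)$. First, we show that $C^1(\T^d)$ admits an absolutely summing surjection onto $\ell_2$ exactly when $d\geq3$. In the plane we also find all Young functions $\Phi$ for which a surjection onto $\ell_2$ can become absolutely summing after composition with the embedding $\ell_2\hookrightarrow\ell_\Phi$. They are the functions with $\Phi(t)\lesssim t^3$ near zero. The example in dimension three is built on a singular measure and works for every order of smoothness. Second, we show that for $k\geq1$ and $d\geq2$ the space $C^k(\T^d)$ is not isomorphic to a subspace of $C(K)$ with separable annihilator.
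\end{abstract}

\section{Introduction}
This paper concerns the size of the range of an absolutely summing operator on a space of smooth functions. Recall that $T:X\to Y$ is \textit{absolutely summing} if, for some $C$ and all finite sequences $(x_i)$ in $X$,
$$\sum_i\|Tx_i\|\leq C\sup_{\|x^*\|\leq1}\sum_i|x^*(x_i)|.$$
Every such operator from $C(K)$ to a Hilbert space is compact. The disc algebra $A(\mathbb D)$ behaves differently, by the following form of Paley's theorem (see \cite{Pe77}).

\begin{theorem}\label{paley}
The map $f\mapsto(\hat f(2^n))_{n\geq0}$ is an absolutely summing surjection from $A(\mathbb D)$ onto $\ell_2$.
\end{theorem}

In addition, $A(\mathbb D)$ has a separable annihilator in $C(\T)^*$, by the theorem of F.~and M.~Riesz. Pe{\l}czy\'nski \cite{Pe92} posed the problems of whether $C^1(\T^2)$ shares these two properties.
\begin{enumerate}
\item[(I)] Is $C^1(\T^2)$ isomorphic to a subspace of $C(K)$, $K$ compact metric, with separable annihilator?
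\item[(II)] Is there an absolutely summing surjection from $C^1(\T^2)$ onto an infinite dimensional Hilbert space?
\end{enumerate}
We show that both answers are negative. For (II) the answer changes in the next dimension.

\begin{theorem}\label{main}
An absolutely summing surjection from $C^1(\T^d)$ onto $\ell_2$ exists if and only if $d\geq3$.
\end{theorem}

Kislyakov \cite{Ki} used the Sobolev embedding to prove that $C^1(\T^2)$ is not a quotient of a $C(K)$ space. In \cite{Pe92} it is shown not to be isomorphic to a complemented subspace of $A(\mathbb D)$. Pe{\l}czy\'nski and Wojciechowski \cite{PW1,PW2} found analogues of Theorem \ref{paley} for certain anisotropic spaces, and proved that the classical Sobolev spaces have no translation invariant Paley projection.

The closest work is the recent preprint \cite{CH}, which determines when $W^{k,1}(\T^d)$ contains a complemented copy of $\ell_2$. The critical dimension there is four, and there is no such copy for $d\leq3$. That result amounts to problem (II) for operators which are continuous in the $W^{1,1}$ norm with respect to \textit{Lebesgue} measure. Indeed, such a surjection is onto on the Hilbert space $W^{1,2}$, so it has a right inverse; the converse follows by Lipschitz truncation. A general absolutely summing operator is controlled by an arbitrary measure. Theorem \ref{main} shows that singular measures are of no help in the plane, and that they reverse the answer in dimension three.

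Our factorization resembles that of Kazaniecki, Pawlewicz and Wojciechowski \cite{KPW}. They separate the scales of a function in $W^{1,1}(\T^2)$ by Fej\'er kernels and replace each scale by numerical data. In this way a question about summing operators becomes a question about the Young functions $\Phi$ for which an operator factors through $\ell_\Phi\hookrightarrow\ell_2$. In our setting the embedding is reversed, as in the diagram below.
\begin{equation}\label{diagram}
\begin{tikzcd}
C^1(\T^d) \arrow[r,"I"] \arrow[d,two heads,"T"'] & W^{1,1}(\mu) \arrow[d,"R"]\\
\ell_2 \arrow[r,hook] & \ell_\Phi
\end{tikzcd}
\end{equation}
Here $\mu$ is a finite measure, $W^{1,1}(\mu)$ is the completion of $C^1$ for the seminorm $\int(|f|+|\nabla f|)\,d\mu$, and the natural map $I$ is absolutely summing. Problem (II) is the case $\Phi(t)=t^2$. In the plane we determine all admissible $\Phi$.

\begin{theorem}\label{orlicz}
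Let $\Phi$ be a Young function. There is an absolutely summing operator $C^1(\T^2)\to\ell_\Phi$ whose range contains $\ell_2$ if and only if $\Phi(t)\lesssim t^3$ near zero.
\end{theorem}

The restriction on the arrow $R$ comes from the next estimate, which is of independent interest.

\begin{theorem}\label{lower}
Let $\mu$ be a finite Borel measure on $\T^2$. Let $\phi_n\in C^1(\T^2)^*$ tend to zero weak$^*$, with $\inf_n\|\phi_n\|>0$ and $|\phi_n(f)|\leq\int|\nabla f|\,d\mu$. Suppose that positive numbers $\lambda_N$ satisfy
$$\Big|\sum_{n\in A}\phi_n(f)\Big|\leq\lambda_N\int|\nabla f|\,d\mu$$
for all $f\in C^1(\T^2)$ and all sets $A\subset\{N,N+1,\dots\}$ with $N$ elements. Then $\liminf_N N^{-2/3}\lambda_N>0$.
\end{theorem}

\begin{corollary}\label{compact}
If $Y^*$ has type $p>3/2$, then every absolutely summing operator from $C^1(\T^2)$ to $Y$ is compact. This applies to $Y=L_q$ for $1<q<3$. In particular, the disc algebra is not a quotient of $C^1(\T^2)$.
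\end{corollary}

Theorem \ref{lower} and Corollary \ref{compact} are proved in Sections 3 and 4, which treat the singular and the absolutely continuous part of $\mu$. Theorem \ref{orlicz} is proved in Section 5. Its sufficiency part involves only Lebesgue measure. It is close to the subject of \cite{CH}, and to the failure of the Dunford--Pettis property of $W^{1,1}$, announced by Nazarov as joint work with Kazaniecki and Wojciechowski (see \cite{CH}). We include it for sharpness and claim no priority for the case of Lebesgue measure. None of our proofs depends on \cite{CH}.

In Section 6 we construct the example which completes the proof of Theorem \ref{main}.

\begin{theorem}\label{three}
For $k\geq1$ and $d\geq3$ there is an absolutely summing surjection from $C^k(\T^d)$ onto $\ell_2$.
\end{theorem}

We do not decide the remaining case of $C^k(\T^2)$ with $k\geq2$. Section 7 is independent of the others and answers (I).

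\begin{theorem}\label{annihilator}
Let $k\geq1$ and $d\geq2$. Let $K$ be a compact metric space and $Y\subset C(K)$ a closed subspace with norm separable annihilator. Then $C^k(\T^d)$ is not isomorphic to a complemented subspace of $Y$.
\end{theorem}

\section{Definitions and notation}
We put $\T=\R/2\pi\mathbb Z$ and normalize Lebesgue measure on tori. We write $a\lesssim b$ when $a\leq Cb$ for a constant $C$. Scalars are real. The complex versions follow by complexifying the examples and, in the negative results, by restricting to real functions and taking real or imaginary parts. Section 7 works over either field.

A \textit{Young function} is here a convex, strictly increasing $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$. The space $\ell_\Phi\subset c_0$ has the norm $\|x\|_{\ell_\Phi}=\inf\{t>0:\sum\Phi(|x_n|/t)\leq1\}$. By Jensen's inequality,
\begin{equation}\label{jensen}
\sum_{n\in A}|x_n|\leq N\Phi^{-1}(1/N)\,\|x\|_{\ell_\Phi}\qquad\text{if }|A|=N.
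\end{equation}

If $T$ is absolutely summing on $C^1(\T^d)$, then Pietsch's theorem \cite[Chapter 2]{DJT}, applied to the functions of mean zero, gives a finite Borel measure $\mu$ with
\begin{equation}\label{pietsch}
\Big\|T\Big(f-\int f\Big)\Big\|\leq\int|\nabla f|\,d\mu .
\end{equation}
Conversely, an operator on $C^k(\T^d)$ dominated by $\int|\nabla^kf|\,d\mu$ is absolutely summing. A bounded operator $T=(\phi_n)$ with values in $\ell_2$ is onto if $\|\sum c_n\phi_n\|\gtrsim\|c\|_{\ell_2}$ for all finitely supported $c$.

We need Alberti's rank one theorem \cite{Al}.

\begin{theorem}\label{alberti}
If $u\in BV_{loc}(\R^2;\R^2)$, then the density of the singular part $D^su$ with respect to $|D^su|$ has rank one $|D^su|$-almost everywhere.
\end{theorem}

Let $P$ be the orthogonal projection of $L_2(\R^2;\R^2)$ onto the gradients. It maps $L_2\cap L_\infty$ to $BMO$, and $\|F\|_4^4\lesssim\|F\|_{BMO}^2\|F\|_2^2$; see \cite[Chapter IV]{St}. Hence
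\begin{equation}\label{bmo}
\|PH\|_4^4\lesssim\|H\|_\infty^2\|PH\|_2^2 .
\end{equation}
We also use Lipschitz truncation \cite{AF}. If $\nabla u\in L_4(\R^2)$ and $t>0$, there is a $Ct$-Lipschitz function $v$ equal to $u$ on the set where the maximal function of $|\nabla u|$ is at most $t$. By the maximal theorem,
\begin{equation}\label{trunc}
\|\nabla u-\nabla v\|_2^2\lesssim t^{-2}\|\nabla u\|_4^4 .
\end{equation}

In Sections 5 and 6, functions compactly supported in $Q=(-\pi,\pi)^2$ are extended periodically, and $N_1<N_2<\dots$ are powers of $3$. The \textit{cells of level $j$} are the squares $N_j^{-1}(Q+2\pi m)$, $m\in\mathbb Z^2$. They form nested partitions of $\T^2$, and $\Av_j$ denotes averaging over them.

Finally, let $(d_j)$ be a finite sequence of vector valued martingale differences with $|d_j|\leq1$. By \textit{stopping at height $\Lambda$} we mean taking for $s_j$ the indicator of the event that all partial sums with fewer than $j$ terms have modulus at most $\Lambda$. Then, using Doob's inequality,
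\begin{equation}\label{stop}
\Big|\sum_{j\leq m}s_jd_j\Big|\leq\Lambda+1\ \text{ for all }m,\qquad
\mathbb P(s_j=0\text{ for some }j)\leq\Lambda^{-2}\sum_j\|d_j\|_2^2 .
\end{equation}

\section{The singular part of the measure}
In this section and the next, $\mu$, $\phi_n$ and $\lambda_N$ are as in Theorem \ref{lower}. Its hypotheses are inherited by subsequences.

Choose $f_n$ of mean zero with $|\nabla f_n|\leq1$ and $\inf\phi_n(f_n)>0$. After passing to a subsequence, $f_n$ converges uniformly and $\nabla f_n$ converges weak$^*$ in $L_\infty(\mu)$. Replace $f_n$ by $(f_n-f_{m(n)})/2$, where $m(n)\to\infty$ so slowly that $\phi_n(f_{m(n)})\to0$. We now have
$$|\nabla f_n|\leq1,\qquad\|f_n\|_\infty\to0,\qquad\nabla f_n\to0\text{ weak}^*,\qquad\liminf\phi_n(f_n)>0 .$$

From here to the end of Section 4, $\lim$ denotes the limit in $n$ along a fixed free ultrafilter. For bounded sequences of functions it is taken in the weak$^*$ topology of $L_\infty$, unless stated otherwise.

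Call a field $D\in L_\infty(\mu;\R^2)$ \textit{solenoidal} if $\int D\cdot\nabla f\,d\mu=0$ for all $f\in C^1$. By the Hahn--Banach theorem, $\phi_n(f)=\int H_n\cdot\nabla f\,d\mu$ with $|H_n|\leq1$. The field $\lim H_n$ is solenoidal. Subtracting it, we may assume that $|H_n|\leq2$ and $\lim H_n=0$. Put
\begin{equation}\label{rho}
\rho=\lim H_n\cdot\nabla f_n,\qquad\text{so that}\qquad\int\rho\,d\mu>0 .
\end{equation}

Now fix $N$ and $0<a\leq1/\lambda_N$. All sets $A$ below are subsets of $\{N,N+1,\dots\}$ with at most $N$ elements. For $|A|=N$ choose a field $\Psi_A$ such that
\begin{equation}\label{psi}
|\Psi_A|\leq1,\qquad\Psi_A-a\sum_{n\in A}H_n\ \text{ is solenoidal}.
\end{equation}
For smaller sets put, by downward induction, $\Psi_A=\lim\Psi_{A\cup\{n\}}$. Since $\lim H_n=0$, property \eqref{psi} holds for all $A$. For $|A|<N$ and large $n$, the field
$$D_{A,n}=\Psi_{A\cup\{n\}}-\Psi_A-aH_n$$
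is solenoidal. If $(g_n)$ is bounded in $C^1$ and $\lim\|g_n\|_\infty=0$, then
\begin{equation}\label{divcurl}
\lim D_{A,n}\cdot\nabla g_n=0 .
\end{equation}
Indeed, $\int\psi D_{A,n}\cdot\nabla g_n\,d\mu=-\int g_nD_{A,n}\cdot\nabla\psi\,d\mu$ for smooth $\psi$, and such $\psi$ are dense in $L_1(\mu)$.

Let $S$ be a Borel set of Lebesgue measure zero which carries the singular part of $\mu$.

\begin{lemma}\label{singular}
We have $\rho\leq3/(aN)$ at $\mu$-almost every point of $S$.
\end{lemma}
\begin{proof}
Let $D,D'$ be solenoidal. After rotation by a right angle, the periodic measures $D\mu$ and $D'\mu$ are curl free, so they are the gradients of the two components of a map in $BV_{loc}(\R^2;\R^2)$. By Theorem \ref{alberti}, $D$ and $D'$ are parallel $\mu$-a.e.\ on $S$. There are countably many solenoidal fields in \eqref{psi}. Hence there is a measurable orthonormal frame $\mathbf t,\mathbf n$ on $S$ such that all of them, and therefore all $D_{A,n}$, are parallel to $\mathbf t$. The rest of the proof takes place $\mu$-a.e.\ on $S$.

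By \eqref{psi}, $a|\sum_{n\in A}H_n\cdot\mathbf n|\leq1$ whenever $|A|=N$. So at almost every point $|H_n\cdot\mathbf n|\leq1/(aN)$ for all but finitely many $n$. Dominated convergence gives
$$\lim\,(H_n\cdot\mathbf n)(\nabla f_n\cdot\mathbf n)\leq\frac1{aN}.$$

Put $\rho'=\lim\,(H_n\cdot\mathbf t)(\nabla f_n\cdot\mathbf t)$ and $b_i=\sup_{|A|=i}\Psi_A\cdot\mathbf t$. Since $1+\nabla f_n\cdot\mathbf t\geq0$, for $|A|=i<N$ and large $n$ we have
$$(\Psi_{A\cup\{n\}}\cdot\mathbf t)(1+\nabla f_n\cdot\mathbf t)\leq b_{i+1}(1+\nabla f_n\cdot\mathbf t).$$
The product $(D_{A,n}\cdot\mathbf t)(\nabla f_n\cdot\mathbf t)$ equals $D_{A,n}\cdot\nabla f_n$, so its limit is zero by \eqref{divcurl}. As $\lim\nabla f_n=0$, we obtain $\Psi_A\cdot\mathbf t+a\rho'\leq b_{i+1}$. Thus $b_i+a\rho'\leq b_{i+1}$, and $aN\rho'\leq b_N-b_0\leq2$. Adding the two estimates finishes the proof.
\end{proof}

\section{The absolutely continuous part of the measure}
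Outside $S$ there is no distinguished direction. We will instead use test functions whose gradients are almost parallel to a chosen unit vector $e$, and then sum over $e$. For $0<\theta\leq1$ put
$$|z|_e^2=\theta^2(z\cdot e)^2+(z\cdot e^\perp)^2,\qquad
J_e(H,g)=\int_{\R^2}\big(2H\cdot\nabla g-|\nabla g|_e^2\big)\,dx .$$
By Plancherel's theorem,
\begin{equation}\label{energy}
J_e(H):=\sup_{\nabla g\in L_2}J_e(H,g)=\int_{\R^2}\frac{|\xi\cdot\widehat H(\xi)|^2}{|\xi|_e^2}\,d\xi .
\end{equation}

\begin{lemma}\label{test}
There is an absolute constant $C_0$ with the following property. Let $G_n$ be fields on $\R^2$ supported in a fixed bounded set, with $|G_n|\leq2$ and $\lim G_n=0$. Then there are smooth functions $g_n$ such that $g_n(0)=0$, $\lim g_n=0$ locally uniformly, and
$$|\nabla g_n|_e\leq C_0/\theta,\qquad\lim J_e(G_n,g_n)\geq\tfrac12\lim J_e(G_n).$$
\end{lemma}
\begin{proof}
Let $M$ be the positive symmetric matrix with $|z|_e=|Mz|$. The substitution $G\mapsto\theta M^{-1}G(M\cdot)$, $g\mapsto\theta g(M\cdot)$ preserves the bound on $G$ and turns $J_e$ into a constant multiple of the same functional with $\theta=1$. So we may assume that $\theta=1$. Writing $\nabla u_n=PG_n$, we have
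$$J_e(G_n,g)=\|\nabla u_n\|_2^2-\|\nabla u_n-\nabla g\|_2^2 .$$
By \eqref{bmo} and \eqref{trunc} there are functions $v_n$, with an absolute Lipschitz bound, such that $\|\nabla v_n-\nabla u_n\|_2^2\leq\frac12\|\nabla u_n\|_2^2$. Normalize $v_n(0)=0$, and let $v=\lim v_n$ locally uniformly. Since $\lim\nabla u_n=0$ weakly in $L_2$, the field $\nabla v$ is the weak limit of $\nabla v_n-\nabla u_n$. Therefore
$$\lim\|\nabla(v_n-v)-\nabla u_n\|_2^2=\lim\|\nabla v_n-\nabla u_n\|_2^2-\|\nabla v\|_2^2 .$$
Take for $g_n$ a sufficiently fine mollification of $v_n-v$, minus its value at zero.
\end{proof}

Let now $\theta\leq1/4$, and let $\mathcal E$ consist of $\lceil2\pi/\theta\rceil$ equally spaced unit vectors. Fix a smooth probability density on the unit disc, and let $\varrho_e$ be its linear image on the ellipse $\{|w|_e\leq\theta/4\}$. For a function $B$ on $\R^2$ define
$$B^e(z)=\int B(e+z+w)\varrho_e(w)\,dw,\qquad
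\kappa_e=\theta^{-2}\inf_{\ell\text{ linear}}\ \sup_{|z|_e\leq\theta/2}|(B-\ell)(e+z)| .$$

\begin{lemma}\label{convex}
Let $B$ be convex and positively homogeneous, with $|B(v)|\leq|v|$. Then, for an absolute constant $C_1\geq1$, we have $\sum_{e\in\mathcal E}(1+\kappa_e)\leq C_1/\theta$ and
$$B^e(z)\leq B^e(0)+\nabla B^e(0)\cdot z+C_1\kappa_e|z|_e^2\qquad\text{for }|z|_e\leq\theta/4 .$$
\end{lemma}
\begin{proof}
For the second inequality, subtract $\ell$ and put two derivatives on $\varrho_e$. This bounds the second derivative of $B^e$ in a direction $h$ by $C\kappa_e\theta^2(|h|_e/\theta)^2$ on the ellipse $|z|_e\leq\theta/4$.

For the first, let $b(\alpha)=B(\cos\alpha,\sin\alpha)$. By convexity $m=b+b''$ is a positive measure, and its mass is $\int_0^{2\pi}b\leq2\pi$. Let $I_e$ be the closed arc of length $2\theta$ centred at $e$. Choose $\ell$ whose restriction to the circle has the same value and right derivative at $e$ as $b$. Solving $b+b''=m$ gives $|B-\ell|\leq\theta\,m(I_e)$ on $I_e$. If $|z|_e\leq\theta/2$, then $e+z$ has length at most $2$ and direction in $I_e$. Hence $\kappa_e\leq2m(I_e)/\theta$. The arcs $I_e$, $e\in\mathcal E$, have bounded overlap, and the claim follows.
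\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
The function $\rho$ in \eqref{rho} does not depend on $N$. If it is positive on a subset of $S$ of positive $\mu$-measure, then Lemma \ref{singular} gives $\lambda_N\gtrsim N$.

Otherwise there is a set $E$ of small diameter and positive Lebesgue measure, on which $\rho>0$ and $\mu$ is equivalent to Lebesgue measure. The two measures define the same weak$^*$ topology on $L_\infty(E)$. Regard $E$ as a subset of $\R^2$, fix a smooth cut-off $\psi$ of small support equal to $1$ near $E$, and put $G_n=1_EH_n$. We have $\lim\int G_n\cdot\nabla(\psi f_n)\,dx=\int_E\rho\,dx>0$. Thus
$$\delta:=\lim\|PG_n\|_2^2>0 .$$

Fix $N$, and take $a=\min\{1/\lambda_N,1/(64C_0)\}$ and $\theta=2\sqrt{C_0a}\leq1/4$. Define
$$B_i(y,v)=\sup_{|A|=i}\Psi_A(y)\cdot v,\qquad B=\frac1N\sum_{i=1}^NB_i .$$
For almost every $y$, the function $B(y,\cdot)$ is $1$-Lipschitz and satisfies the assumptions of Lemma \ref{convex}. The corresponding numbers $\kappa_e(y)$ depend measurably on $y$.

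Fix $e\in\mathcal E$ and take $g_n$ from Lemma \ref{test}. On $E$ put
$$\gamma=\lim H_n\cdot\nabla g_n,\qquad\sigma=\lim|\nabla g_n|_e^2 .$$
We have $\lim\nabla g_n=0$ on $E$, and \eqref{divcurl} applies to $\psi g_n$. Hence, for $|A|=i<N$, $v\in\R^2$ and $s>0$, almost everywhere on $E$,
$$\Psi_A\cdot v+as\gamma=\lim\Psi_{A\cup\{n\}}\cdot(v+s\nabla g_n)\leq\lim B_{i+1}(\cdot,v+s\nabla g_n).$$
Take the supremum over $A$ and average over $i=0,\dots,N-1$. This gives
$$as\gamma\leq\frac{2|v|}N+\lim B(\cdot,v+s\nabla g_n)-B(\cdot,v).$$
Now put $v=e+w$ and integrate against $\varrho_e(w)\,dw$. The integral commutes with the limit, because its Riemann sums converge uniformly by the Lipschitz bound. For $s\leq a$ we have $|s\nabla g_n|_e\leq aC_0/\theta=\theta/4$, so Lemma \ref{convex} applies. The linear term has limit zero, and we get
$$as\gamma\leq\frac4N+C_1\kappa_es^2\sigma .$$
Outside one null set this holds for all rational, and hence all, $s\in(0,a]$. At each point choose $s=a/(2C_1(1+\kappa_e))$. Then
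$$a^2(2\gamma-\sigma)\leq\frac{16C_1(1+\kappa_e)}N .$$
Since $G_n$ vanishes outside $E$, Lemma \ref{test} gives $\int_E(2\gamma-\sigma)\,dx\geq\frac12\lim J_e(G_n)$. Integrating over $E$ and summing over $e$, we find
$$a^2\lim\sum_{e\in\mathcal E}J_e(G_n)\lesssim\frac1{N\theta}.$$
For every $\xi$ there is $e\in\mathcal E$ with $|\xi|_e^2\leq2\theta^2|\xi|^2$. By \eqref{energy}, the left side is therefore at least $a^2\delta/(2\theta^2)$. So $\delta a^{3/2}\lesssim1/N$. For large $N$ this forces $a=1/\lambda_N$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{compact}]
Suppose that $T:C^1(\T^2)\to Y$ is absolutely summing and not compact. After a rank one perturbation, $T$ vanishes on constants. There is a bounded sequence in $Y^*$ whose images under $T^*$ are uniformly separated. The space $Y^*$ does not contain $\ell_1$. Using Rosenthal's theorem and taking differences, we get a weakly null sequence $(y_n^*)$ in its unit ball with $\inf\|T^*y_n^*\|>0$.

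By the Brunel--Sucheston theorem (see \cite{BL}), a subsequence generates an unconditional spreading model. The type inequality then gives, after a further extraction, $\|\sum_{n\in A}y_n^*\|\lesssim N^{1/p}$ whenever $|A|=N\leq\min A$. In view of \eqref{pietsch}, the functionals $\phi_n=T^*y_n^*$ contradict Theorem \ref{lower}, since $1/p<2/3$. The last assertion follows from Theorem \ref{paley}.
\end{proof}

\section{Factoring through the embedding $\ell_2\hookrightarrow\ell_\Phi$}
In this section we build diagram \eqref{diagram} for $d=2$ and $\Phi(t)=t^3$ from circular waves. Fix a nonzero smooth radial function $0\leq\chi\leq1$ supported in $\{1/2<|x|<1\}$, and put
$$p_\lambda(x)=\lambda^{-1}\chi(x)\sin(\lambda|x|),\qquad\lambda\geq1 .$$
We take $\chi$ so small that $|\nabla p_\lambda|\leq1$. There is $c_0>0$ with $\int_{\T^2}|\nabla p_\lambda|^2\geq c_0$ for all $\lambda\geq1$.

\begin{lemma}\label{wave}
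For smooth $u$ on $\overline Q$, $0\leq a\leq1$ and $\lambda\geq1$,
$$a\Big|\int_Q\nabla p_\lambda\cdot\nabla u\Big|\lesssim\int_Q|\nabla u|-\Big|\int_Q\nabla u\Big|+(a^{3/2}+\lambda^{-1})\int_Q|\nabla u| .$$
\end{lemma}
\begin{proof}
Let $a>0$. Rotate the coordinates so that $\int_Q\nabla u$ is a nonnegative multiple of $(1,0)$. Put $\Delta_u=|\nabla u|-\partial_1u\geq0$. Its integral is the difference on the right side of the lemma. Since $|\partial_2u|^2\leq2|\nabla u|\Delta_u$,
\begin{equation}\label{amgm}
2b|\partial_2u|\leq2b^2|\nabla u|+\Delta_u\qquad\text{for }b\geq0 .
\end{equation}

Write $x/|x|=(c,s)$ and $\beta=acs/(s^2+a)$. The functions $\beta$ and $\nabla\beta$ are bounded on the support of $\chi$, uniformly in $a$. With $\nabla^\perp=(-\partial_2,\partial_1)$ we have
$$a\nabla p_\lambda+\nabla^\perp(\beta p_\lambda)=\chi\cos(\lambda|x|)\,W+O(\lambda^{-1}),\qquad
W=\Big(\frac{a^2c}{s^2+a},\frac{a(1+a)s}{s^2+a}\Big).$$
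The field $\nabla^\perp(\beta p_\lambda)$ is orthogonal to $\nabla u$. Put $\tau(x_2)=a^2/(x_2^2+a)\leq a$. In the unit disc $|s|\geq|x_2|$, so $|W_1|\leq\tau$ and $|W_2|\leq2\sqrt\tau$. By \eqref{amgm},
$$|W\cdot\nabla u|\leq3\tau|\nabla u|+\Delta_u .$$

It remains to estimate $\int_{|x|<1}\tau|\nabla u|$. Take a smooth $0\leq\psi\leq1$ supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. For $|x_2|<1$ let $h(x_2)=\int\psi(x_1)\partial_1u\,dx_1$; the rectangle involved lies in $Q$ after any rotation. Let $\bar h$ be the mean of $h$. Then
$$\int_{|x|<1}\tau|\nabla u|\leq\int_Q\Delta_u+\int_{-1}^1\tau h
\leq\int_Q\Delta_u+\pi a^{3/2}|\bar h|+a\|h-\bar h\|_1 .$$
Here $|\bar h|\lesssim\int_Q|\nabla u|$. Also $h'=-\int\psi'\partial_2u\,dx_1$, so $\|h-\bar h\|_1\lesssim\int_Q|\partial_2u|$. Inequality \eqref{amgm} with $b=a$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orlicz}]
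We begin with necessity. Let $T=(\phi_n)$ be absolutely summing, with range containing $\ell_2$. By the closed graph theorem the unit vectors have uniformly bounded preimages, so $\inf\|\phi_n\|>0$. Since $\ell_\Phi\subset c_0$, the functionals $\phi_n$ tend to zero weak$^*$. In particular, replacing $\phi_n(f)$ by $\phi_n(f-\int f)$ changes them by $o(1)$ in norm. Theorem \ref{lower}, together with \eqref{jensen} and \eqref{pietsch}, gives $\Phi^{-1}(1/N)\gtrsim N^{-1/3}$ for large $N$. Thus $\Phi(t)\lesssim t^3$ near zero.

For sufficiency we may take $\Phi(t)=t^3$. Put
$$q_j(x)=N_j^{-1}p_{2^j}(N_jx),\qquad\eta_j=\nabla q_j,\qquad\tilde\eta_j=\Av_{j+1}\eta_j,\qquad\phi_j(f)=\int_{\T^2}\eta_j\cdot\nabla f .$$
Let $\eps=c_0/20$ and $K_0=1$. We choose the numbers $N_j$ and two dimensional Fej\'er kernels $K_j$ alternately. First take $N_j$ so large that
$$\|K_{j-1}*(G-\Av_jG)\|_1\leq2^{-j}\|G\|_1\quad\text{for all }G\in L_1$$
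and, if $j>1$, $|\eta_{j-1}-\tilde\eta_{j-1}|\leq\eps2^{-j}$. Then take $K_j$ with
$$\|K_j*\eta_j-\eta_j\|_\infty\leq2^{-j},\qquad\|K_j*K_{j-1}-K_{j-1}\|_1\leq2^{-j}.$$

Let $\|\nabla f\|_1\leq1$ and $m_j=\|K_j*\nabla f\|_1\leq1$. Our choices give
$$m_{j-1}\leq\|\Av_j(K_j*\nabla f)\|_1+2^{1-j},\qquad|\phi_j(f)-\phi_j(K_j*f)|\leq2^{-j}.$$
Apply Lemma \ref{wave}, rescaled, to $K_j*f$ on each cell of level $j$. For $a_j\in[0,1]$ we obtain
$$a_j|\phi_j(f)|\lesssim m_j-m_{j-1}+a_j^{3/2}+2^{2-j}.$$
The differences telescope, so $\sum_{j\leq J}a_j|\phi_j(f)|\leq C(1+\sum_{j\leq J}a_j^{3/2})$ with $C\geq1$. The choice $a_j=(2C)^{-2}|\phi_j(f)|^2$ yields $\sum|\phi_j(f)|^3\leq8C^3$. Hence $T=(\phi_j)$ is absolutely summing as an operator into $\ell_3$.

The $\tilde\eta_j$ are martingale differences, so $T$ is also bounded from $C^1$ to $\ell_2$. To see that it is onto, let $c$ be a finitely supported unit vector of $\ell_2$. Stop $(c_j\tilde\eta_j)$ at height $\Lambda=2/\sqrt{c_0}$ and put $f=\sum c_js_jq_j$. Each $s_j$ is constant on the cells of level $j$, so $f$ is smooth. By \eqref{stop}, $\|f\|_{C^1}\lesssim1$ and
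$$\sum_jc_j\phi_j(f)\geq\sum_jc_j^2\int s_j|\tilde\eta_j|^2-3\eps\geq c_0-\Lambda^{-2}-5\eps=c_0/2 .$$
\end{proof}

\section{An example in dimension three}
We write the points of $\T^3$ as $(z,y)$ with $z\in\T^2$. Vectors in $\R^2$ are identified with complex numbers, and the dot denotes the real inner product.

The measure will live on a Cantor set of horizontal planes, joined by vertical segments. On the planes we use gradients $\zeta$ of truncated logarithms. The field $i\zeta$ is divergence free, and the divergence of $\zeta$ can be carried to a neighbouring plane along segments of small total mass. So all complex multiples of $\zeta$ are negligible, while $\bar\zeta$ is not. This is the situation of the disc algebra, and it permits a recursion of the kind used by Fournier \cite{Fo} for Paley's theorem.

\begin{lemma}\label{log}
For each $n$ there are $\Gamma_n,p_n\in C_c^\infty(Q)$ with $|p_n|\leq1$ and $L_n:=\int|\nabla\Gamma_n|^2>0$ such that
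$$\int\overline{\nabla\Gamma_n}\cdot\nabla p_n=L_n,\qquad\int|\nabla p_n|^2\leq3L_n,\qquad\int|\Delta\Gamma_n|\leq2^{-n}L_n .$$
\end{lemma}
\begin{proof}
Take a smooth $0\leq\chi\leq1$ supported in $[r_0,1/2]$, equal to $1$ on $[2r_0,1/4]$, with $|\chi'(r)|\leq10/r$. In polar coordinates put
$$\Gamma=\int_r^1\chi(s)\,\frac{ds}s,\qquad p=-\chi(r)\cos2\varphi .$$
The radial and angular components of $\overline{\nabla\Gamma}$ and of $\nabla p$ are
$$\Big(-\frac\chi r\cos2\varphi,\ \frac\chi r\sin2\varphi\Big)\qquad\text{and}\qquad\Big(-\chi'\cos2\varphi,\ \frac{2\chi}r\sin2\varphi\Big).$$
Since $\int\chi\chi'\,dr=0$, the plane integrals of $\overline{\nabla\Gamma}\cdot\nabla p$ and of $|\nabla\Gamma|^2$ both equal $2\pi\int\chi^2\,dr/r$. This tends to infinity as $r_0\to0$. On the other hand, $\int|\nabla p|^2=2\int|\nabla\Gamma|^2+O(1)$, and $\Delta\Gamma=-\chi'/r$ stays bounded in $L_1$.
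\end{proof}

Fix $k$. Choose $0<t_n\leq1/2$ so small that $t_n|\nabla\Gamma_n|\leq1$ and $t_n^r|\nabla^rp_n|\leq1$ for $0\leq r\leq k$. Let $\eps_j=2^{-j}/10$ and $N_1=1$. We will divide the positive integers into consecutive finite blocks $I_1,I_2,\dots$. For $j\in I_n$ put
$$h_j=t_n/N_j,\qquad\gamma_j(z)=b_j(z)h_j\Gamma_n(N_jz),\qquad q_j(z)=b_j(z)h_jp_n(N_jz),$$
$$\zeta_j=\nabla\gamma_j,\qquad\eta_j=\nabla q_j,\qquad\tilde\zeta_j=\Av_{j+1}\zeta_j,\qquad\tilde\eta_j=\Av_{j+1}\eta_j .$$
Here $b_j$ is the indicator of the set where $\sum_{i\in I_n,\,i<j}|\tilde\zeta_i|^2\leq2$. It is constant on the cells of level $j$, so $\gamma_j$ and $q_j$ are smooth. After defining them we choose $N_{j+1}$ so large that
\begin{equation}\label{growth}
|\zeta_j-\tilde\zeta_j|\leq\eps_j,\qquad|\eta_j-\tilde\eta_j|\leq\eps_j,\qquad 2h_{j+1}\leq1/N_{j+1}\leq\eps_jh_j .
\end{equation}

The block $I_n$ ends as soon as the sum of $\int|\zeta_j|^2$ over it reaches $1$. This happens after finitely many steps. Indeed, until then Chebyshev's inequality gives $\int b_j\geq1/2$, so each step adds at least $t_n^2L_n/2$. Since $|\zeta_j|\leq1$, we have
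\begin{equation}\label{block}
1\leq\sum_{j\in I_n}\int|\zeta_j|^2\leq2,\qquad\sum_{j\in I_n}|\tilde\zeta_j|^2\leq3,\qquad\sum_{j\in I_n}|\zeta_j|^2\leq4 .
\end{equation}

Let $\omega=(\omega_j)$ be independent random signs, with expectation $\E$, and put $y(\omega)=\sum_jh_j\omega_j$. For $u\in C^1(\T^3)$ define
$$\phi_n(u)=\sum_{j\in I_n}\E\int_{\T^2}\omega_j\,\overline{\zeta_j(z)}\cdot\nabla_zu(z,y(\omega))\,dz .$$
In the next two proofs $c$ is a finitely supported unit vector of $\ell_2$, and $a_j=c_n$ for $j\in I_n$.

\begin{lemma}\label{summing}
There is a finite measure $\mu$ on $\T^3$ such that $\big(\sum_n|\phi_n(u)|^2\big)^{1/2}\leq\int|\nabla u|\,d\mu$.
\end{lemma}
\begin{proof}
Let $\mu_0$ be the distribution of $(z,y(\omega))$. For $j\geq1$ define $\mu_j$ by
$$\int F\,d\mu_j=\frac12\,\E\int_{\T^2}|\Delta\gamma_j(z)|\int_{|y-y(\omega)|\leq2h_j}F(z,y)\,dy\,dz,$$
where $dy$ is length. By Lemma \ref{log}, for $j\in I_n$ its mass is $2h_j\int|\Delta\gamma_j|\leq2^{1-n}\int|\zeta_j|^2$. So by \eqref{block} the measure $\mu=4\mu_0+\sum_{j\geq1}\mu_j$ is finite.

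Let $\beta$ be a complex function of $(z,\omega_1,\dots,\omega_{j-1})$ which is constant in $z$ on the cells of level $j$, with $|\beta|\leq1$. We have $\operatorname{div}(\beta\zeta_j)=(\operatorname{Re}\beta)\Delta\gamma_j$. Integrate by parts, and then pair $\omega$ with the sequence in which $\omega_j$ is reversed. The reversal moves $y(\omega)$ by $2h_j$ and leaves $\beta$ unchanged. Hence
\begin{equation}\label{pins}
\Big|\E\int\omega_j(\beta\zeta_j)\cdot\nabla_zu(z,y(\omega))\,dz\Big|\leq\int|\partial_yu|\,d\mu_j .
\end{equation}

Define $Z_0=0$ and
$$Z_j=Z_{j-1}+a_j\omega_j\Big(\overline{\tilde\zeta_j}-v_j^2\tilde\zeta_j\Big),\qquad v_j=Z_{j-1}/|Z_{j-1}|,$$
with $v_j=1$ where $Z_{j-1}=0$. By induction, $\beta=v_j^2$ is admissible in \eqref{pins}. The bracket equals $v_j(\overline{v_j\tilde\zeta_j}-v_j\tilde\zeta_j)$, so it is perpendicular to $Z_{j-1}$ at every point. Therefore
$$|Z_j|^2\leq4\sum_{i\leq j}a_i^2|\tilde\zeta_i|^2\leq12 .$$
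By \eqref{growth}, the field $Z=\sum_ja_j\omega_j(\overline{\zeta_j}-v_j^2\zeta_j)$ satisfies $|Z|\leq4$. Finally,
$$\sum_nc_n\phi_n(u)=\E\int Z\cdot\nabla_zu\,dz+\sum_ja_j\,\E\int\omega_j(v_j^2\zeta_j)\cdot\nabla_zu\,dz,$$
and by \eqref{pins} this is at most $\int|\nabla u|\,d\mu$. The measure $\mu$ does not depend on $c$, so the lemma follows.
\end{proof}

\begin{lemma}\label{onto}
For every finitely supported unit vector $c\in\ell_2$ there is a smooth $f$ on $\T^3$ with $\|f\|_{C^k}\leq C_k$ and $\sum_nc_n\phi_n(\partial_y^{k-1}f)\geq1/2$.
\end{lemma}
\begin{proof}
The functions $d_j=a_j\omega_j\tilde\eta_j$ are martingale differences for the filtration whose $j$-th member is generated by $\omega_1,\dots,\omega_j$ and the cells of level $j+1$. We have $|d_j|\leq1$, and $\sum\|d_j\|_2^2\leq6$ by Lemma \ref{log} and \eqref{block}. Stop them at height $7$.

Choose $\Omega\in C_c^\infty(-2,2)$ such that
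$$\Omega(y)=\pm\frac{(y\mp1)^{k-1}}{(k-1)!}\qquad\text{for }|y\mp1|\leq\tfrac12 .$$
With $y_{j-1}(\omega)=\sum_{i<j}h_i\omega_i$, put
$$f(z,y)=\sum_j\ \sum_{\omega_1,\dots,\omega_{j-1}}a_js_j(z,\omega)\,q_j(z)\,h_j^{k-1}\,\Omega\Big(\frac{y-y_{j-1}(\omega)}{h_j}\Big).$$
This is a finite sum of smooth functions supported in $|y|\leq1$. So it is enough to bound the derivatives of order $k$.

A term of level $j$ is supported over the interval of radius $2h_j$ centred at $y_{j-1}(\omega)$. By \eqref{growth}, the two corresponding intervals of level $j+1$ lie within $\eps_jh_j$ of the points $y_{j-1}(\omega)\pm h_j$. Hence the intervals of one level are disjoint, and those which occur in the sum and contain a given $y$ form a chain, of levels $1,\dots,m$ say. For $j<m$ the argument of $\Omega$ is within $\eps_j$ of $\omega_j$.

Applying $\nabla_z^r\partial_y^{k-r}$ to the $j$-th term of the chain gives
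$$a_js_j\,h_j^{r-1}\nabla^rq_j\;\Omega^{(k-r)},\qquad\text{where }h_j^{r-1}|\nabla^rq_j|\leq1 .$$
The term $j=m$ is bounded by $\|\Omega\|_{C^k}$. The terms with $j<m$ vanish if $r=0$ and are at most $\eps_j$ if $r\geq2$. If $r=1$ they add up to $\sum_{j<m}a_js_j\omega_j\eta_j$, which has modulus at most $9$ by \eqref{stop} and \eqref{growth}. Thus $\|f\|_{C^k}\leq C_k$.

Since $|y(\omega)-y_j(\omega)|\leq\eps_jh_j$ for all $j$, we have $\partial_y^{k-1}f(z,y(\omega))=\sum_ja_js_j\omega_jq_j(z)$. In the pairing with $\sum c_n\phi_n$, products of different levels vanish after averaging over the later sign. Using Lemma \ref{log} on each cell, and then \eqref{block} and \eqref{stop}, we get
$$\sum_nc_n\phi_n(\partial_y^{k-1}f)=\sum_ja_j^2\,\E\int s_j\,\overline{\zeta_j}\cdot\eta_j
=\E\int\sum_ja_j^2s_j|\zeta_j|^2\geq1-4\cdot\frac6{49}>\frac12 .$$
\end{proof}

\begin{proof}[Proof of Theorems \ref{three} and \ref{main}]
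The operator $f\mapsto(\phi_n(\partial_y^{k-1}f))_n$ from $C^k(\T^3)$ to $\ell_2$ is absolutely summing by Lemma \ref{summing} and onto by Lemma \ref{onto}. For $d>3$ we compose it with the restriction of $C^k(\T^d)$ onto $C^k(\T^3)$. This proves Theorem \ref{three}. Corollary \ref{compact} excludes an absolutely summing surjection from $C^1(\T^2)$, and hence from its quotient $C^1(\T)$.
\end{proof}

\section{Subspaces with separable annihilator}
In its natural embedding, $C^k(\T^2)$ is annihilated by measures on circles, and these are mutually singular. We will show that they cannot all be lost on passing to another embedding. The device of representing an operator by a measurable family of measures and examining their atoms goes back to Kalton \cite{Ka}.

\begin{proof}[Proof of Theorem \ref{annihilator}]
Let $X$ be the space of functions of mean zero in $C^k(\T^2)$. It is complemented in $C^k(\T^d)$. Identify $X$ with a subspace of $C(L)$, where $L=\T^2\times\{0,\dots,k\}$, by putting $f(x,i)=\partial_1^{k-i}\partial_2^if(x)$.

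The measures in $X^\perp$ have no atoms. To see this, test against the $k$-th derivatives of $\eps^k\psi((\cdot-x)/\eps)$, where $\psi$ is a bump function with prescribed $k$-th derivatives at zero, and let $\eps\to0$.

Suppose that $U:X\to Y$ and $V:Y\to X$ are bounded and $VU=Id$. A continuous surjection between compact metric spaces has a Borel section. Apply this to the restriction maps between dual balls, which are onto by the Hahn--Banach theorem. We obtain bounded weak$^*$ Borel families of measures $(\alpha_l)_{l\in L}$ on $K$ and $(\beta_t)_{t\in K}$ on $L$ such that
$$Vg(l)=\int g\,d\alpha_l\quad(g\in Y),\qquad Uf(t)=\int f\,d\beta_t\quad(f\in X).$$
They define bounded operators on measures, $\mathcal A\nu=\int\alpha_l\,d\nu(l)$ and $\mathcal B\nu=\int\beta_t\,d\nu(t)$. Clearly $\mathcal A(X^\perp)\subset Y^\perp$. Since $Y^\perp$ is separable, all measures in $\mathcal{BA}(X^\perp)$ are absolutely continuous with respect to one finite measure $m$ on $L$.

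On the other hand, $VU=Id$ shows that $\rho_l=\mathcal{BA}\delta_l-\delta_l$ belongs to $X^\perp$, and
\begin{equation}\label{kernel}
\mathcal{BA}\nu=\nu+\int\rho_l\,d\nu(l).
\end{equation}
Let $r_x$ be the projection of $\sum_i|\rho_{(x,i)}|$ onto $\T^2$. This is a Borel family of measures without atoms.

Let $C$ be the circle of radius one about the origin, with arc length $dc$. Let $\nu_z$ be the measure equal to $dx_1$ on $(C+z)\times\{0\}$ and to $dx_2$ on $(C+z)\times\{1\}$. Then
$$\int f\,d\nu_z=\oint_{C+z}d(\partial_1^{k-1}f)=0,$$
so $\nu_z\in X^\perp$. By Fubini's theorem,
$$\int_{\T^2}\int_Cr_{z+c}(C+z)\,dc\,dz=\int_{\T^2}\int_Cr_x(C+x-c)\,dc\,dx=0 .$$
The last equality holds because $r_x$ has no atom at $x$, and every other point lies on $C+x-c$ for at most two values of $c$.

Put $L_z=(C+z)\times\{0,\dots,k\}$. By \eqref{kernel} and the last display, for almost every $z$ the restriction of $\mathcal{BA}\nu_z$ to $L_z$ equals $\nu_z\neq0$. But $m(L_z)=0$ for almost every $z$, again by Fubini's theorem. This contradicts $\mathcal{BA}\nu_z\ll m$.
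\end{proof}

\end{document}
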